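# The General Cobordism Theorem from One Fourier Inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a first order elliptic differential operator on a compact manifold with boundary. We show by a Fourier inversion in the normal variable that half of the boundary value of any section in the maximal domain of $A$ is regular. From this we derive all five parts of the General Cobordism Theorem of Booß-Bavnbek, Lesch and Zhu, without their commutator hypothesis. Their theorems on the invertible double and on the continuity of the Calderón projection follow as well. No theory of elliptic boundary problems is assumed.

## 1. Introduction

The purpose of this paper is a short proof of the General Cobordism Theorem [BLZ, Theorem 6.1], which we take to be the main theorem of [BLZ]. We require neither product form near the boundary nor a selfadjoint tangential operator. The same argument covers the other two principal results of that paper.

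### 1.1. Three properties

Let $A$ be elliptic of first order on a compact manifold $M$ with boundary $\Sigma$. With the labels of [BLZ], the results concern the following properties.

**(InvDoub)** A local boundary condition makes $A\oplus(-A^t)$ invertible up to solutions with zero trace. This defines Poisson operators and Calderón projections.

**(Cob)** If $A=A^t$, the Cauchy data space is Lagrangian, the signature and the index attached to the tangential operator vanish, and $A$ has a selfadjoint pseudodifferential Fredholm realization.

**(Param)** The Poisson operators and Calderón projections vary continuously with $A$.

### 1.2. Earlier proofs

*Property (InvDoub).* The proof in [BLZ] quotes the Šapiro–Lopatinskiĭ theory. It then builds approximate Poisson operators from sectorial semigroups and estimates the error terms. Later work describes the traces of the whole maximal domain. Bär and Ballmann [BBal] do this for selfadjoint tangential operators. Bär and Bandara [BBan] treat the general case by $H^\infty$ functional calculus and maximal regularity. Bandara, Goffeng and Saratchandran [BGS] start instead from Seeley's pseudodifferential Calderón projection [Se1].

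*Property (Cob).* In [BLZ] this requires the preceding construction, Seeley's Calderón projection and symplectic reduction. The existence of selfadjoint extensions goes back to Ralston [Ra]. Short proofs of the index statement alone, for selfadjoint tangential operators, are in [Hi], [Le], [Ni] and [Br]; see also [BBal] and [BL]. Krainer [Kr] extends Lesch's deficiency index argument to a vanishing theorem for spectral flow, using his theory of indicial operators.

*Property (Param).* Booß-Bavnbek, Deng, Zhou and Zhu [BDZZ] prove the continuity of the orthogonalized Calderón projection for operators of any order. They too use Seeley's projection.

### 1.3. The present approach

All the boundary analysis is in Proposition 3.3. Its statement is contained in [BBan, Theorem 2.3]. Our contribution is an elementary proof, in two steps.

1. If $u$ and $Au$ are square integrable and $x$ is the normal coordinate, then $xu$ has zero trace and hence lies in $L^2_1$. So the coefficients can be frozen at $x=0$, with no smallness or approximation argument.
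2. For the frozen operator, Fourier inversion of the even extension of $u$ at $x=0$ exhibits half of the trace of $u$ as the trace of an $L^2_1$ section.

The first step is modelled on the comparison of domains of cone operators, as in Gil and Mendoza [GM, Proposition 4.1]. The Fourier transform on a cylinder is used in the manner of Agmon and Nirenberg [AN].

We assume the basic facts on Sobolev spaces (traces, Rellich's lemma, interpolation), interior elliptic regularity, and the pseudodifferential calculus on closed manifolds, including Seeley's square root (Theorem 3.2). We use no semigroup estimates, no $H^\infty$ calculus, no Šapiro–Lopatinskiĭ theory and no previously constructed Calderón projection. Only definitions are taken from [BLZ].

Sections 2 and 3 lead to Proposition 3.3. Sections 4 and 5 treat (InvDoub), Section 6 treats (Cob), and Section 7 treats (Param).

## 2. First order elliptic operators near the boundary

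### 2.1. The set-up

Let $M$ be a smooth compact Riemannian manifold with boundary $\Sigma$. Let $A$ be a first order elliptic differential operator with smooth coefficients between Hermitian bundles $E$ and $F$, with formal adjoint $A^t$. We write $L^2_s$ for Sobolev spaces and $\|\cdot\|_{s,s'}$ for the norm of operators $L^2_s\to L^2_{s'}$.

Fix a collar $[0,\varepsilon]\times\Sigma$ with coordinate $x$. After trivializing the bundles isometrically along $x$ and multiplying sections by the square root of the volume density, we may take the $L^2$ structure there to be a product. In the collar,

$$A=J(\partial_x+B)+C_1x+C_0. \tag{2.1}$$

Here $J:E|_\Sigma\to F|_\Sigma$ is a bundle isomorphism and $B$ is a first order operator on $\Sigma$, the *tangential operator*. The operator $C_j$ has order $j$, and $C_1x$ means multiplication by $x$ followed by $C_1$. The model operator $\partial_x+B$ is elliptic on $\mathbb R\times\Sigma$. The adjoint $A^t$ also has the form (2.1), with $J$ and $B$ replaced by

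$$-J^t\quad\text{and}\quad B^\sharp=-(J^t)^{-1}B^tJ^t. \tag{2.2}$$

Fix $\varphi\in C_0^\infty([0,\varepsilon))$ equal to $1$ near $0$. For a nonnegative Laplacian $\Delta$ on $\Sigma$, put $e\eta=\varphi(x)\exp(-x\sqrt{1+\Delta})\eta$. Then $e$ is a right inverse of restriction to $\Sigma$. By the spectral theorem it maps $L^2_s(\Sigma)$ boundedly to $L^2_{s+1/2}(M)$ for $s=\pm\frac12$.

### 2.2. Traces

Give $\mathcal D(A_{\max})=\{u\in L^2: Au\in L^2\}$ the graph norm. The next lemma is classical, cf. [LM].

**Lemma 2.1.**

(a) *Restriction to $\Sigma$ extends to a bounded map $\varrho:\mathcal D(A_{\max})\to L^2_{-1/2}(\Sigma)$. For $u\in\mathcal D(A_{\max})$ and $v\in L^2_1$,*

$$\langle Au,v\rangle-\langle u,A^tv\rangle=-\langle J\varrho u,\varrho v\rangle. \tag{2.3}$$

(b) *If $u\in\mathcal D(A_{\max})$ and $\varrho u\in L^2_{1/2}$, then $u\in L^2_1$.*

(c) *If $|s|\le\frac12$, $u\in L^2_{s+1/2}$ and $Au=0$, then $\varrho u=J^{-1}(A^te)^*u\in L^2_s$.*

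*Proof.* (a) In the collar, $u$ and $\partial_xu$ are square integrable functions of $x$ with values in $L^2_{-1}(\Sigma)$. Hence $u$ is continuous with values in that space, and we set $\varrho u=u(0)$. Integration by parts gives (2.3) for smooth $v$. Taking $v=e\eta$ bounds $\varrho u$ in $L^2_{-1/2}$. Then (2.3) extends to $v\in L^2_1$ by density.

(b) Subtracting $e\varrho u$, we may assume $\varrho u=0$. Continue $A$ elliptically a little beyond $\Sigma$ and extend $u$ by zero. By (2.3), $A$ maps the extension into $L^2$. Interior regularity gives the claim.

(c) The formula is (2.3) with $v=e\eta$. The operator $(A^te)^*$ maps $L^2(M)$ to $L^2_{-1/2}(\Sigma)$. It maps $L^2_1(M)$ to $L^2_{1/2}(\Sigma)$, because

$$|\langle u,A^te\eta\rangle|=|\langle Au,e\eta\rangle+\langle J\varrho u,\eta\rangle|\le C\|u\|_1\|\eta\|_{-1/2}.$$

Now interpolate. ∎

**Lemma 2.2.** *If two operators in $L^2$ are adjoint to each other and have domains in $L^2_1$, then both are Fredholm and their domains embed compactly in $L^2$.*

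*Proof.* Both are closed. By the closed graph theorem and Rellich's lemma their domains embed compactly. So each has finite dimensional kernel and closed range, and the cokernel of each is the kernel of the other. ∎

## 3. The sign of the tangential operator

### 3.1. The resolvent and the square root

**Lemma 3.1.** *$B$ has compact resolvent. In any vertical strip of finite width, $B-\lambda$ is invertible for large $|\lambda|$, and there*

$$|\lambda|\,\|(B-\lambda)^{-1}\|_{0,0}+\|(B-\lambda)^{-1}\|_{0,1}\le C. \tag{3.1}$$

*Proof.* We use Agmon's device [Ag]. Fix $0\ne\chi\in C_0^\infty(\mathbb R)$ and apply the interior elliptic estimate for $\partial_x+B$ to $\exp(i\tau x)\chi(x)\eta$. This gives

$$|\tau|\,\|\eta\|_0+\|\eta\|_1\le C\bigl(\|(B+i\tau)\eta\|_0+\|\eta\|_0\bigr),\qquad\tau\in\mathbb R.$$

For large $|\tau|$ the last term, and any bounded shift of $B$, can be absorbed on the left. The same estimate holds for $B^t$, which gives surjectivity. ∎

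We quote one result on closed manifolds. It is the case of exponent $-\frac12$ of the theorem on complex powers, with the contour collapsed onto the cut.

**Theorem 3.2** (Seeley [Se2]). *Let $Q$ be a second order elliptic differential operator on a bundle over a closed manifold. Suppose that neither $Q$ nor its leading symbol at any nonzero covector has an eigenvalue in $(-\infty,0]$. Then*

$$Q^{-1/2}=\frac1\pi\int_{\mathbb R}(Q+\tau^2)^{-1}\,d\tau$$

*is a classical pseudodifferential operator of order $-1$ with square $Q^{-1}$.*

Call $a\in\mathbb R$ *admissible* if no eigenvalue of $B$ has real part $a$, and put $D=B-a$. Since $D^2+\tau^2=(D+i\tau)(D-i\tau)$, Theorem 3.2 applies to $D^2$. Define

$$S_a=D(D^2)^{-1/2}=\frac1\pi\int_{\mathbb R}D(D^2+\tau^2)^{-1}\,d\tau,\qquad \Pi_a=\tfrac12(1+S_a). \tag{3.2}$$

Then $S_a^2=1$, so $\Pi_a$ is a classical pseudodifferential projection of order $0$. It is the positive sectorial projection of $D$; compare [Gr] for the reduction of such projections to Seeley's theory.

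The integral in (3.2) converges absolutely in $\|\cdot\|_{k,k-1}$ for every integer $k$. This follows from (3.1), because the integrand commutes with the isomorphisms $D:L^2_k\to L^2_{k-1}$. The integral is odd in $D$ and compatible with adjoints and conjugation. Therefore (2.2) gives

$$1-\Pi_{-a}(B^\sharp)=(J^t)^{-1}\Pi_a^tJ^t. \tag{3.3}$$

### 3.2. Half of the trace is regular

**Proposition 3.3.** *For admissible $a$, the following maps are well defined and bounded:*

$$(1-\Pi_a)\varrho:\mathcal D(A_{\max})\to L^2_{1/2}(\Sigma),\qquad \Pi_a^tJ^t\varrho:\mathcal D(A^t_{\max})\to L^2_{1/2}(\Sigma).$$

*Proof.* Let $u\in\mathcal D(A_{\max})$, $\xi=\varrho u$ and $v=\varphi u$.

*Step 1.* The section $xv$ lies in $\mathcal D(A_{\max})$ and has zero trace. So $xv\in L^2_1$ by Lemma 2.1(b). By (2.1),

$$f:=(\partial_x+D)v=J^{-1}\bigl(Av-C_1(xv)-C_0v\bigr)-av\in L^2\bigl((0,\infty)\times\Sigma\bigr).$$

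*Step 2.* Extend $v$ and $f$ by zero to $\mathbb R\times\Sigma$ and take Fourier transforms in $x$. Integration by parts gives

$$(D+i\tau)\hat v(\tau)=\hat f(\tau)+\xi .$$

Define $g$ by $\hat g=(D+i\tau)^{-1}\hat f$. By (3.1) and Plancherel's theorem, $g\in L^2_1(\mathbb R\times\Sigma)$. The function

$$h(x)=v(|x|)-g(x)-g(-x)$$

is continuous with values in $L^2_{-1}(\Sigma)$, and

$$\hat h(\tau)=(D+i\tau)^{-1}\xi+(D-i\tau)^{-1}\xi=2D(D^2+\tau^2)^{-1}\xi .$$

This is integrable with values in $L^2_{-2}(\Sigma)$. Fourier inversion at $x=0$ and (3.2) yield $\xi-2g(0)=S_a\xi$. That is,

$$(1-\Pi_a)\xi=g(0)\in L^2_{1/2}(\Sigma).$$

Boundedness follows from the closed graph theorem. The second assertion is the first one for $A^t$ and $-a$, by (3.3). ∎

## 4. The invertible double

### 4.1. The boundary condition and its dual

Let $T:E|_\Sigma\to F|_\Sigma$ be a smooth bundle map such that $\Theta=J^tT$ is positive definite. For sections $f=(f_+,f_-)$ of $E\oplus F$ put

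$$\widetilde A=A\oplus(-A^t),\qquad bf=\varrho f_+-T^{-1}\varrho f_-.$$

Let $\widetilde A_T$ be $\widetilde A$ on the domain $\{f\in L^2_1: bf=0\}$. Let $Z(A)=\{u\in L^2_1: Au=0,\ \varrho u=0\}$ be the space of inner solutions.

The pair $(A^t,-T^{-1})$ satisfies the same hypothesis as $(A,T)$, since its $\Theta$ is $\Theta'=JT^{-1}=J\Theta^{-1}J^t>0$. Its double is $\widetilde A^t$, with boundary operator $b'g=\varrho g_++T\varrho g_-$. Suppose that $f$ and $g$ lie in the maximal domains and that one of them lies in $L^2_1$. Applying (2.3) to each component gives

$$\langle\widetilde Af,g\rangle-\langle f,\widetilde A^tg\rangle=-\langle Jbf,\varrho g_+\rangle-\langle\Theta'\varrho f_-,b'g\rangle. \tag{4.1}$$

### 4.2. Regularity and invertibility

The following contains [BLZ, Theorem 4.7].

**Theorem 4.1.**

(a) *Let $k\ge0$ be an integer. If $f\in L^2$, $\widetilde Af\in L^2_k$ and $bf\in L^2_{k+1/2}$, then $f\in L^2_{k+1}$.*

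(b) *The adjoint of $\widetilde A_T$ is the double of $(A^t,-T^{-1})$.*

(c) *$\widetilde A_T$ is Fredholm with compactly embedded domain. Its kernel is $Z(A)\oplus Z(A^t)$, and the kernel of its adjoint is $Z(A^t)\oplus Z(A)$.*

(d) *If $Z(A)=Z(A^t)=0$, then $\widetilde A_T^{-1}:L^2_s\to L^2_{s+1}$ is bounded for all $s\ge0$.*

*Proof.* (a) Let $k=0$ and $\xi=\varrho f_+$, and write $\Pi=\Pi_a$ for some admissible $a$. Modulo $L^2_{1/2}$ we have $J^t\varrho f_-\equiv\Theta\xi$. By Proposition 3.3, both $(1-\Pi)\xi$ and $\Pi^t\Theta\xi$ lie in $L^2_{1/2}$. Hence

$$\bigl(\Theta+(\Pi^t\Theta-\Theta\Pi)\bigr)\xi\in L^2_{1/2}.$$

The leading symbol of this operator is positive definite plus skew-Hermitian, so the operator is elliptic. (The same device underlies the orthogonalization formula of Birman and Solomyak; cf. [BLZ, Lemma 3.5].) Thus $\varrho f_\pm\in L^2_{1/2}$, and $f\in L^2_1$ by Lemma 2.1(b).

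For $k\ge1$ we use induction, so $f\in L^2_k$. Let $X=\varphi\nabla_Y$, where $Y$ is a vector field and $\nabla$ a connection on $\Sigma$. The commutator $[\widetilde A,X]$ has order $1$ and $[\nabla_Y,T^{-1}]$ has order $0$. So $\widetilde AXf\in L^2_{k-1}$ and $bXf\in L^2_{k-1/2}$, whence $Xf\in L^2_k$. The equation then gives $\varphi\,\partial_xf\in L^2_k$. Away from $\Sigma$, interior regularity applies.

(b) As $f$ runs through the domain of $\widetilde A_T$, its trace $\varrho f_-$ runs through $L^2_{1/2}$. By (4.1), $g$ is in the domain of the adjoint exactly when $g\in\mathcal D(\widetilde A^t_{\max})$ and $b'g=0$. Such a $g$ lies in $L^2_1$, by (a) for the dual pair.

(c) Part (b) applies to both pairs, so Lemma 2.2 gives the first claim. If $f\in\ker\widetilde A_T$, then (2.3) gives $0=\langle J\varrho f_+,\varrho f_-\rangle=\langle\varrho f_+,\Theta\varrho f_+\rangle$. Hence $\varrho f=0$. The reverse inclusion is clear, and the same argument applies to the adjoint.

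(d) Use (a), the closed graph theorem and interpolation. ∎

## 5. The Calderón projection

Let $G':L^2\to L^2_1$ be the pseudo-inverse of $\widetilde A_T^*$. It vanishes on $\ker\widetilde A_T$ and inverts $\widetilde A_T^*$ on the orthogonal complement, with values orthogonal to $\ker\widetilde A_T^*$. For $\xi\in L^2_{-1/2}(\Sigma,E)$ define $K\xi=(K_+\xi,-K_-\xi)\in L^2(M,E\oplus F)$ by

$$\langle K\xi,h\rangle=\langle J\xi,\varrho(G'h)_+\rangle,\qquad h\in L^2. \tag{5.1}$$

This is the operator $\widetilde G\varrho^*J_0$ of [BLZ, Definition 5.9], written in weak form. As there, $K_\pm$ are the *Poisson operators*, and the *Calderón projections* are

$$C_+=\varrho K_+,\qquad C_-=T^{-1}\varrho K_-.$$

The traces exist by (a) below. For $|s|\le\frac12$ the *Cauchy data space* is $N^s(A)=\varrho\{u\in L^2_{s+1/2}:Au=0\}$. We write $N(A)=N^0(A)$.

**Theorem 5.1.** *Let $|s|\le\frac12$.*

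(a) *$\widetilde AK\xi=0$ and $bK\xi=\xi$, and $K:L^2_s(\Sigma)\to L^2_{s+1/2}(M)$ is bounded.*

(b) *$C_+$ and $C_-$ are bounded complementary projections of $L^2_s(\Sigma,E)$ onto $N^s(A)$ and $T^{-1}N^s(A^t)$.*

(c) *On $L^2$ they are orthogonal for the scalar product $\langle\Theta\,\cdot,\cdot\rangle$. In particular $N(A^t)=(JN(A))^\perp$.*

*Proof.* (a) Let $g\in\mathcal D(\widetilde A_T^*)$. Then $G'\widetilde A^tg-g$ lies in $\ker\widetilde A_T^*$ and so has zero trace. Thus (5.1) gives

$$\langle K\xi,\widetilde A^tg\rangle=\langle J\xi,\varrho g_+\rangle.$$

Taking $g$ supported in the interior shows $\widetilde AK\xi=0$. Comparison with (4.1) then shows $bK\xi=\xi$. The operator $K$ is bounded for $s=-\frac12$ by definition. It is bounded for $s=\frac12$ by Theorem 4.1(a) and the closed graph theorem. Interpolate.

(b) The identity $bK=1$ says $C_++C_-=1$. Both operators are bounded for $s=\pm\frac12$, hence for all $s$ in between. By (a) they map into the stated spaces, and these lie in $L^2_s$ by Lemma 2.1(c).

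If $Au=0$ and $\xi=\varrho u$, then $(u,0)-K\xi$ lies in $\ker\widetilde A_T$ by Theorem 4.1(a). So it has zero trace, and $C_+\xi=\xi$. If $A^tv=0$ and $\xi=T^{-1}\varrho v$, the same argument with $(0,-v)$ gives $C_-\xi=\xi$.

(c) For $\xi,\eta\in L^2_{1/2}$, formula (2.3) gives

$$\langle\Theta C_+\xi,C_-\eta\rangle=\langle J\varrho K_+\xi,\varrho K_-\eta\rangle=0.$$

By density this holds on $L^2$. Thus $\Theta T^{-1}N(A^t)=J^tN(A^t)$ is the orthogonal complement of $N(A)$. ∎

The duality of Cauchy data spaces in (c) is well known; see [BDZZ, Section 2].

## 6. The General Cobordism Theorem

### 6.1. Statement

Let $E=F$ and $A=A^t$. As in [BLZ], take $J=J_0$ and $B=B_0$ from the normal form $A=J_x(\partial_x+B_x)+\frac12\partial_xJ_x$. Then

$$J^t=-J,\qquad JB=-B^tJ. \tag{6.1}$$

The form $\omega(\xi,\eta)=-\langle J\xi,\eta\rangle$ is strongly symplectic on $L^2(\Sigma,E)$. A subspace $V$ is *Lagrangian* if it equals its annihilator $V^\omega=(JV)^\perp$.

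Put $|J|=(-J^2)^{1/2}$. The maps $(J^t)^{-1}$, $J$ and $J|J|^{-1}$ are all allowed choices of $T$. Let $W_0$ be the sum of the generalized eigenspaces of $B$ for eigenvalues in $i\mathbb R$, and let $P_0$ be the orthogonal projection onto $W_0$. By Lemma 3.1, $W_0$ is finite dimensional.

**Theorem 6.1** (General Cobordism Theorem). *Let $A$ be a formally selfadjoint first order elliptic differential operator on a compact manifold with boundary.*

(I) *The range of $C_+$ in $L^2(\Sigma,E)$ is independent of $T$ and is Lagrangian. For $T=J|J|^{-1}$ the range of $C_-$ is Lagrangian too.*

(II) *$\operatorname{sign}(iP_0J|_{W_0})=0$. If $B=B^t$, then $J$ anticommutes with $B$ and $\operatorname{sign}(iJ|_{\ker B})=0$.*

(III) *If $B=B^t$, then $B$ is odd for the grading $\alpha=iJ|J|^{-1}$, and its component $B^+:\ker(\alpha-1)\to\ker(\alpha+1)$ has index zero.*

(IV) *There is a classical pseudodifferential projection $P$ of order $0$ such that $\ker P$ is Lagrangian and $(\ker P,\operatorname{im}C_+)$ is a Fredholm pair in $L^2(\Sigma,E)$.*

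(V) *The realization $A_P$ of $A$ on $\{u\in L^2_1:P\varrho u=0\}$ is selfadjoint and Fredholm.*

In [BLZ] it is assumed in addition that $[J^tT,B^t]$ has order $0$. We do not need this.

### 6.2. The spectral boundary conditions

Choose $a>0$ so that $B$ has no eigenvalue with $0<|\operatorname{Re}\lambda|\le a$. Put

$$\Pi_>=\Pi_a,\qquad R=\Pi_{-a}-\Pi_a,\qquad\Pi_<=1-\Pi_{-a}.$$

By (3.2), on smooth sections,

$$R=\lim_{r\to\infty}\frac1{2\pi}\int_{-r}^r\bigl((B+a+i\tau)^{-1}-(B-a+i\tau)^{-1}\bigr)\,d\tau .$$

This is the integral of $(2\pi i)^{-1}(\lambda-B)^{-1}$ along the vertical sides of the rectangle $|\operatorname{Re}\lambda|\le a$, $|\operatorname{Im}\lambda|\le r$. By (3.1) the horizontal sides contribute $O(1/r)$. So $R$ is the Riesz projection onto $W_0$. It is smoothing, since the generalized eigensections of $B$ and $B^t$ are smooth.

The projections $\Pi_{\pm a}$ commute, and $R^2=R$ forces $\Pi_{-a}\Pi_a=\Pi_a$. Hence $\Pi_<$, $R$ and $\Pi_>$ annihilate one another and sum to $1$.

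By (6.1) we have $B^\sharp=B$, so (3.3) reads $J\Pi_<=\Pi_>^tJ$. Together with the adjoint identity this gives

$$\omega(\Pi_<\xi,\eta)=\omega(\xi,\Pi_>\eta),\qquad\omega(R\xi,\eta)=\omega(\xi,R\eta). \tag{6.2}$$

In particular $\omega$ is nondegenerate on $W_0$. For a subspace $\mu\subset W_0$ let $\mu^\circ$ be its annihilator in $W_0$. Put $V_\mu=\operatorname{im}\Pi_<\oplus\mu\subset L^2(\Sigma,E)$, and let $A_\mu$ be $A$ on the domain $\{u\in L^2_1:\varrho u\in V_\mu\}$.

**Lemma 6.2.** *We have $V_\mu^\omega=V_{\mu^\circ}$ and $A_\mu^*=A_{\mu^\circ}$. Every $A_\mu$ is Fredholm.*

*Proof.* By (6.2), a section $\eta\in L^2_{-1/2}$ is $\omega$-orthogonal to $\Pi_<L^2_{1/2}\oplus\mu$ exactly when

$$\Pi_>\eta=0\quad\text{and}\quad R\eta\in\mu^\circ. \tag{6.3}$$

This gives the first claim. By (2.3), $v\in\mathcal D(A_\mu^*)$ exactly when $v\in\mathcal D(A_{\max})$ and $\eta=\varrho v$ satisfies (6.3). In that case $\varrho v=(1-\Pi_a)\varrho v$ lies in $L^2_{1/2}$ by Proposition 3.3, so $v\in L^2_1$. This gives the second claim. Since $\mu^{\circ\circ}=\mu$, Lemma 2.2 gives the third. ∎

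The next lemma is the familiar reason why a symmetric Fredholm operator has equal deficiency indices. Compare [BF, Proposition 3.5], [Le] and [Kr, Section 2].

**Lemma 6.3.** *The space $L=R\varrho(\ker A_{W_0})$ satisfies $L^\circ=L$.*

*Proof.* For $u,v\in\mathcal D(A_{W_0})$, formulas (2.3) and (6.2) give

$$\langle Av,u\rangle-\langle v,Au\rangle=\omega(R\varrho v,R\varrho u).$$

Hence $L\subset L^\circ$. Conversely, let $w\in L^\circ$ and $v=ew$. The same formula shows $Av\perp\ker A_{W_0}$. By Lemma 6.2 this means $Av=Av'$ for some $v'\in\mathcal D(A_{\{0\}})$. Then $v-v'\in\ker A_{W_0}$ and $R\varrho(v-v')=w$, so $w\in L$. ∎

### 6.3. Proof of Theorem 6.1

*Proof of* (I). By Theorem 5.1, $\operatorname{im}C_+=N(A)=(JN(A))^\perp$ for every $T$. The map $T=J|J|^{-1}$ is unitary and commutes with $J$, so it preserves $\omega$. For this choice $\operatorname{im}C_-=T^{-1}N(A)$ is therefore Lagrangian. ∎

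*Proof of* (II). The Hermitian form $\langle iJ\cdot,\cdot\rangle$ on $W_0$ is nondegenerate and is represented by $iP_0J$. By Lemma 6.3 it vanishes on $L$, and $\dim L=\frac12\dim W_0$. A definite subspace meets $L$ trivially, so its dimension is at most $\frac12\dim W_0$. Hence the signature is zero. If $B=B^t$, then $JB=-BJ$ by (6.1), and $W_0=\ker B$ is invariant under $J$. ∎

*Proof of* (III). The operator $B$ commutes with $J^2$, hence with its resolvent, hence by Cauchy's formula with $|J|^{-1}$. So $\alpha B=-B\alpha$, and $\ker B=\ker B^+\oplus\ker(B^+)^t$. The operator $iJ=\alpha|J|$ preserves the two summands. It is positive on the first and negative on the second. Thus $\operatorname{ind}B^+=\operatorname{sign}(iJ|_{\ker B})=0$. ∎

*Proof of* (IV) *and* (V). Let $q$ be a projection of $W_0$ with kernel $L$, and put

$$P=\Pi_>+qR.$$

This is a classical pseudodifferential projection of order $0$, with $\ker P=V_L$ and $A_P=A_L$. By Lemmas 6.2 and 6.3, $\ker P$ is Lagrangian and $A_P$ is selfadjoint and Fredholm.

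It remains to check the Fredholm pair. For $\xi\in N=\operatorname{im}C_+$ we have

$$P\xi=\xi-(1-\Pi_a)\varrho K_+\xi+qR\xi.$$

By Proposition 3.3, $(1-\Pi_a)\varrho K_+$ is bounded from $L^2$ to $L^2_{1/2}$, hence compact on $L^2$. So $P|_N$ is a compact perturbation of the inclusion. It therefore has closed range, and its kernel $N\cap\ker P$ is finite dimensional. Consequently $N+\ker P=P^{-1}(PN)$ is closed. Both summands are Lagrangian, so the annihilator of the sum is $N\cap\ker P$. Hence the sum has finite codimension. ∎

## 7. Parameter dependence

We return to general $A$. Let $(A_z,T_z)$ be a family of pairs as in Section 4, parametrized by a metric space, with $Z(A_z)=Z(A_z^t)=0$.

**Theorem 7.1.** *Suppose that $A_z$ and $A_z^t$ are continuous in $\|\cdot\|_{1,0}$, and that $T_z$ and $J_z^t$ are continuous in $\|\cdot\|_{1/2,1/2}$. Then for $|s|\le\frac12$ the operators $K_\pm$ are continuous in $\|\cdot\|_{s,s+1/2}$, and $C_\pm$ are continuous in $\|\cdot\|_{s,s}$.*

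*Proof.* By Theorem 4.1 and the surjectivity of $b$ and $b'$, the operators

$$\mathcal P=(\widetilde A,b),\quad\mathcal P'=(\widetilde A^t,b')\ :\ L^2_1(M)\longrightarrow L^2(M)\oplus L^2_{1/2}(\Sigma)$$

are bijective. They act between fixed spaces and are norm continuous in $z$, so their inverses are norm continuous.

For $s=\frac12$ the claim follows from $K=\mathcal P^{-1}(0,\cdot)$ and $C_+=\varrho K_+$. For $s=-\frac12$, formula (5.1) shows that $K$ is the adjoint of

$$h\mapsto J^t\varrho\bigl(\mathcal P'^{-1}(h,0)\bigr)_+,$$

which is continuous in $\|\cdot\|_{0,1/2}$. Moreover $C_+=J^{-1}(A^te)^*K_+$ by Lemma 2.1(c), and $J^{-1}$ is continuous in $\|\cdot\|_{-1/2,-1/2}$ by duality. Interpolation and $C_-=1-C_+$ finish the proof. ∎

**Remark 7.2.** This contains [BLZ, Theorem 7.2]. The strong metric of that theorem controls $A$, $A^t$ and $T$ in the norms above, so only $J^t$ needs checking.

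The metric also controls $J$ and $\widetilde C_0$ in $\|\cdot\|_{0,0}$, and $B^t$ and $\widetilde C_1$ in $\|\cdot\|_{1,0}$, where

$$A^t=(-\partial_x+B^t)J^t+\widetilde C_1x+\widetilde C_0.$$

Applying this identity to $\varphi(x)\eta$ shows that $B^tJ^t$ is continuous in $\|\cdot\|_{1,0}$ on $\Sigma$. Locally in $z$, choose $\lambda$ in the resolvent set of $B^t$. Then $J^t=(B^t-\lambda)^{-1}(B^tJ^t-\lambda J^t)$ is continuous in $\|\cdot\|_{1,1}$, hence in $\|\cdot\|_{1/2,1/2}$ by interpolation.

Theorem 7.1 includes the continuity of $K_+:L^2\to L^2_{1/2}$, which [BLZ, Remark 7.3] leaves open. It also dispenses with the assumption that the sectorial projections vary continuously. For $T=(J^t)^{-1}$ the statement about $C_+$ is due to [BDZZ], where duality and interpolation are used in the same way.
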